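\documentclass[10pt]{article}

\usepackage[top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}

\title{The Number of Shifted and Affine Eisenstein Polynomials\\ of Bounded Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\vZ{\mathbb{Z}}
\def\vQ{\mathbb{Q}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\ee{\mathbf{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Micheli and Schnyder computed the density $\rho$ of the integer polynomials of
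degree $n$ which satisfy Eisenstein's criterion after a shift, or after an affine
transformation. We show that for every $n\ge3$ the number of such polynomials with
coefficients in $[-B,B[$ is $\rho(2B)^{n+1}+O(B^n)$, and that this error term is
best possible. This follows from an expansion with almost periodic coefficients,
which for $n\ge4$ also contains a negative term of order $B^{n/2+1}$. In degree
two we find the second term, and show that the criterion misses asymptotically
$cB^2$ irreducible polynomials, with $c>0$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f(x)\in\vZ[x]$ have degree $n$. The criterion of Eisenstein and Sch\"onemann
proves the irreducibility of a positive proportion of such polynomials. This
proportion was found by Dubickas~\cite{Dub03} for monic polynomials and by Heyman
and Shparlinski~\cite{HS13} in general. The latter count Eisenstein polynomials of
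height at most $B$ with an error $O(B^n)$ for $n\ge3$, and $O(B^2\log^2B)$ for
$n=2$.

The criterion becomes stronger if one may first replace $f(x)$ by a shift
$f(x+t)$, or by an affine transform $(cx+d)^nf\big(\frac{ax+b}{cx+d}\big)$.
Answering questions from~\cite{HS14}, Micheli and Schnyder~\cite{MS} proved that
the resulting \emph{shifted} and \emph{affine} Eisenstein polynomials have density
\begin{equation}\label{eq:density}
 \rho=1-\prod_p\Big(1-\frac{(p-1)^2}{p^{n+1}}\Big)
 \quad\text{and}\quad
 \rho=1-\prod_p\Big(1-\frac{(p+1)(p-1)^2}{p^{n+2}}\Big)
\end{equation}
respectively. Their tool is the local to global principle of Poonen and
Stoll~\cite{PS}. Later work treats function fields~\cite{Mic}, number
fields~\cite{MSTW} and higher moments~\cite{HMSW,MSTW}. These results compute
limits, and to our knowledge no rate of convergence has been given. Let $N(B)$ be
the number of shifted (or affine) Eisenstein polynomials of degree $n$ with
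coefficients in $[-B,B[$.

\begin{question}\label{qu:error}
What is the true order of $N(B)-\rho(2B)^{n+1}$?
\end{question}

The method of~\cite{HS13} does not answer this. After a shift the conditions on
the coefficients are no longer independent, and the primes involved may be much
larger than $B$. We prove that the order is $B^n$ for all $n\ge3$, and $B^2\log B$
for $n=2$. One can then ask for more.

\begin{question}\label{qu:expansion}
What are the lower order terms of $N(B)$?
\end{question}

Our main result, Theorem~\ref{thm:main}, gives for $n\ge4$
\begin{equation}\label{eq:intro}
 N(B)=\rho(2B)^{n+1}+\sum_{j=3}^n\Phi_j(B)(2B)^j-\kappa(2B)^{n/2+1}
 +O(B^{n/2+3/4+\eps}).
\end{equation}
Here the $\Phi_j$ are explicit bounded almost periodic functions, and $\kappa$ is
an explicit positive constant. For $n=3$ we obtain the first two terms, with an
error $O(B^{8/3+\eps})$. All of this is unconditional. Under the Riemann
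hypothesis, $3/4$ can be replaced by $5/8$ in~\eqref{eq:intro} for $n\ge5$, and we
show that for large $n$ no smaller number will do.

We combine inclusion and exclusion with Fourier analysis for small moduli and an
upper bound for large ones. This scheme is borrowed from the counting of cubic
fields~\cite{BST,BTT,TT}; since the discriminant of a cubic has size $B^4$, our
exponent $8/3$ corresponds to the exponent $2/3$ of~\cite{BTT}. What is particular
to our problem is that both ranges of moduli lead to geometric progressions modulo
an integer. The frequencies which are geometric progressions over $\vQ$ produce
the term $\kappa(2B)^{n/2+1}$.

\section{Notation}
\label{sec:notation}

We identify polynomials of degree at most $n$ with vectors in $\vZ^{n+1}$, indexed
from $0$ to $n$, and write $|\xi|$ for the maximum norm. Throughout, $B$ is a
positive integer and $X=2B$. Implied constants may depend on $n$ and on the small
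number $\eps>0$, whose value may change from line to line. We put
$\ee(u)=\exp(2\pi iu)$, write $\|u\|$ for the distance from $u$ to $\vZ$, and let
$[P]$ be $1$ if $P$ holds and $0$ otherwise. The number and the sum of the
divisors of $k$ are $\tau(k)$ and $\sigma_1(k)$.

\begin{definition}
Put $f_t(x)=f(x+t)$ for $t\in\vZ$, and $f_\infty(x)=x^nf(1/x)$. Let $E_{p,t}$ be
the set of $f\in\vZ^{n+1}$ for which $f_t=\sum c_ix^i$ is \emph{$p$-Eisenstein},
that is,
\[
 p\nmid c_n,\qquad p\mid c_i\ \text{ for } i<n,\qquad p^2\nmid c_0.
\]
\end{definition}

\begin{definition}
Let $T_p=\{0,\dots,p-1\}$ in the \emph{shifted case} and
$T_p=\{0,\dots,p-1,\infty\}$ in the \emph{affine case}. We set
\[
 \cE_p=\bigcup_{t\in T_p}E_{p,t},\qquad \cE=\bigcup_p\cE_p,\qquad
 N(B)=\#\big(\cE\cap[-B,B[^{n+1}\big).
\]
\end{definition}

By~\cite[Sections~3 and~4]{MS}, the union defining $\cE_p$ is disjoint, and $\cE$
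is the set of shifted, respectively affine, Eisenstein polynomials of degree $n$.
Its elements are irreducible over $\vQ$. The density of $\cE_p$ is
$\delta_p=\#T_p\,(p-1)^2p^{-n-2}\le p^{1-n}$, so that~\eqref{eq:density} reads
$1-\rho=\prod_p(1-\delta_p)$. We treat the two cases together. Until
Section~\ref{sec:quadratic} we assume $n\ge3$, so that $\rho<1$.

\begin{definition}
A vector $(\xi_0,\dots,\xi_m)$ over a field is \emph{geometric} if
$(\xi_0,\dots,\xi_{m-1})$ and $(\xi_1,\dots,\xi_m)$ are linearly dependent. Its
\emph{minors} are the $2\times2$ minors of the matrix with these two rows.
\end{definition}

For $m=n$, the geometric vectors are the multiples of $v_t=(1,t,\dots,t^n)$ and of
$v_\infty=(0,\dots,0,1)$. The integer vectors which are geometric over $\vQ$ are
the integer multiples of
\[
 v(r,s)=(s^n,s^{n-1}r,\dots,r^n),\qquad \gcd(r,s)=1 .
\]
As $n\ge3$, only $O(K)$ of them have norm at most $K$, for $K\ge1$.

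We use two standard facts from the geometry of numbers.
\begin{itemize}
\item[(L1)] If a lattice $\Lambda$ has successive minima $\lambda_i$, then
$\prod\lambda_i\asymp\det\Lambda$, and $\Lambda$ has
$\asymp\prod(1+Z/\lambda_i)$ points of norm at most $Z$, for every $Z>0$.
\item[(L2)] A plane lattice $\Lambda$ has $O(1+A/\det\Lambda)$ primitive points in
a convex set of area $A$ which is symmetric about the origin.
\end{itemize}

\section{Fourier Coefficients}
\label{sec:fourier}

In this section we expand the local conditions in characters and define the
functions $\Phi_j$. Let $g_p$ be the indicator function of $\cE_p$, which has
period $p^2$. For $\theta\in(\vQ/\vZ)^{n+1}$, let $\hat g_p(\theta)$ be the mean
value of $g_p(f)\ee(-\theta\cdot f)$. Since $\cE_p$ is stable under multiplication
by integers prime to $p$, multiplying $\theta$ by such an integer does not change
$\hat g_p(\theta)$ when $p^2\theta=0$. Let $w_t$ be the polynomial $(x-t)^n$, and
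let $w_\infty=1$.

\begin{lemma}\label{lem:local}
Let $\xi\in\vZ^{n+1}$ be nonzero modulo $p$. Then
\[
 \hat g_p(\xi/p)=p^{-n}\Big(1-\frac1p\Big)\sum_{t\in T_p}
 \Big([p\mid\xi\cdot w_t]-\frac1p\Big)\ll p^{-n}.
\]
Moreover $\hat g_p(\xi/p^2)=0$, unless $\xi$ is a multiple of $v_t$ modulo $p$ for
some (unique) $t\in T_p$, in which case
\[
 \hat g_p(\xi/p^2)=-p^{-n-1}\Big([p^2\mid\xi\cdot w_t]-\frac1p\Big).
\]
\end{lemma}
\begin{proof}
Fix $t$. For any $\xi\in\vZ^{n+1}$ we have $\xi\cdot f=\sum\eta_ic_i$, where
\begin{equation}\label{eq:eta}
 \eta_i=\xi\cdot(x-t)^i\quad(t\ne\infty),\qquad \eta_i=\xi_{n-i}\quad(t=\infty).
\end{equation}
The map $\xi\mapsto\eta$ is unimodular, it sends $v_t$ to $(1,0,\dots,0)$, and
$\eta_n=\xi\cdot w_t$. Averaging over each $c_i$ separately, we find that the
Fourier coefficient of $E_{p,t}$ at $\xi/p^2$ is
\[
 p^{-n}\,[p\mid\eta_1,\dots,\eta_n]\,
 \Big([p\mid\eta_0]-\frac1p\Big)\Big([p^2\mid\eta_n]-\frac1p\Big).
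\]
We apply this to $p\xi$ and to $\xi$, and sum over $t$. For the upper bound,
notice that if $p>n$ then $\xi\cdot w_t$ is a nonzero polynomial in $t$ modulo
$p$, so it has at most $n$ roots.
\end{proof}

\begin{definition}
A \emph{frequency} is an element $\theta\in(\vQ/\vZ)^{n+1}$ of order $de^2$ with
$q=de$ squarefree. We call $q$ its \emph{level}, and put
\[
 F(\theta)=\prod_{p\mid q}\big(-\hat g_p(\theta^{(p)})\big)
 \prod_{p\nmid q}(1-\delta_p),
\]
where $\theta^{(p)}$ is the $p$-primary component of $\theta$. Let $\cF_j$ be the
set of frequencies with exactly $j$ coordinates equal to zero.
\end{definition}

We represent a frequency by the vector $\xi/(de^2)$ in $]-\frac12,\frac12]^{n+1}$,
and call it geometric if $\xi$ is geometric over $\vQ$. The function $F$ is real
and even, and Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:Fbound}
 F(\theta)\ll q^\eps d^{-n}e^{-n-1}.
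\end{equation}
The Fourier transform of the box is $\cD(\theta)=\prod_i\cD(\theta_i)$, where
$\cD(0)=X$ and
\begin{equation}\label{eq:kernel}
 \cD(\alpha)=\sum_{-B\le a<B}\ee(a\alpha)
 =\ee(-\alpha/2)\frac{\sin\pi X\alpha}{\sin\pi\alpha}
 \ll\min(X,\|\alpha\|^{-1}).
\end{equation}

\begin{lemma}\label{lem:zeros}
For $1\le j\le n$ and squarefree $q$ we have
\[
 \sum_{\theta\in\cF_j\text{ of level }q}|F(\theta)|
 \prod_{\theta_i\ne0}\|\theta_i\|^{-1}\ll q^{1-j+\eps}.
\]
\end{lemma}
\begin{proof}
Suppose $F(\theta)\ne0$ and $p\mid e$. Modulo $p$, the vector $\xi$ is a nonzero
multiple of some $v_t$ and has a zero coordinate, so $t\in\{0,\infty\}$. Write
$e=e_0e_\infty$ accordingly. The denominator of $\theta_0$ then divides $qe_0$,
that of $\theta_n$ divides $qe_\infty$, and the others divide $q$. The sum of
$\|\alpha\|^{-1}$ over the nonzero $\alpha\in m^{-1}\vZ/\vZ$ is $O(m\log2m)$.
By~\eqref{eq:Fbound}, each of the $O(q^\eps)$ factorizations $q=de_0e_\infty$
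therefore contributes $\ll q^{\eps-n}e^{-1}\cdot q^{n+1-j}e$.
\end{proof}

\begin{definition}
For $3\le j\le n$, let
\[
 \Phi_j(B)=-\sum_{\theta\in\cF_j}F(\theta)\prod_{\theta_i\ne0}\cD(\theta_i).
\]
\end{definition}

By Lemma~\ref{lem:zeros} the series converges absolutely and uniformly in $B$.
Thus $\Phi_j$ is real and bounded, and is a uniform limit of periodic functions.

\begin{lemma}\label{lem:oscillation}
We have $\liminf\Phi_n(B)<0<\limsup\Phi_n(B)$ as $B\to\infty$.
\end{lemma}
\begin{proof}
Let $u_0,\dots,u_n$ be the standard basis. Pairing $\theta$ with $-\theta$, and
using $\cD(1/2)=0$, we get
\[
 \Phi_n(B)=-2\sum_{0<\alpha<1/2}\cot(\pi\alpha)\sin(2\pi B\alpha)
 \sum_{i=0}^nF(\alpha u_i),
\]
where $\alpha$ runs over rationals with cubefree denominator. Hence $\Phi_n$ has
mean value zero. If the lemma failed, $|\Phi_n|$ would have mean value zero too.
But the mean value of $\Phi_n(B)\sin(\pi B/2)$ is $-\sum_iF(u_i/4)$. By
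Lemma~\ref{lem:local} we have $F(u_0/4)>0$ and $F(u_n/4)\ge0$, while the other
terms vanish.
\end{proof}

\section{Geometric Vectors Modulo an Integer}
\label{sec:geometric}

In this section we bound everything that will go into the error term. We begin
with a count which is used both for polynomials and for frequencies.

\begin{lemma}\label{lem:progressions}
Let $1\le K\le E$. The number of pairs $(\xi,q)$ such that $\xi\in\vZ^{n+1}$,
$|\xi|\le K$, $q\ge E$ is squarefree, and $\xi$ is geometric modulo every
$p\mid q$ but not over $\vQ$, is $O(K^{4+\eps}/E)$.
\end{lemma}
\begin{proof}
As $q$ divides every minor of $\xi$, we may assume $E\le2K^2$. Any nonzero minor
leaves $O(K^\eps)$ choices for $q$.

Suppose first that $n=3$ and that $\xi$ is primitive. The vector product of
$(\xi_0,\xi_1,\xi_2)$ and $(\xi_1,\xi_2,\xi_3)$ is nonzero and divisible by $q$.
It is therefore proportional to a primitive vector $u$ with $|u|\le2K^2/E\le2K$,
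and $\xi$ lies in the lattice of rank two given by
\[
 u_0\xi_0+u_1\xi_1+u_2\xi_2=u_0\xi_1+u_1\xi_2+u_2\xi_3=0.
\]
The $2\times2$ minors of this system include $u_0^2$, $u_2^2$ and $u_1^2-u_0u_2$.
They have no common factor, so the lattice has determinant $\gg|u|^2$. By (L2) it
contains $O(K^2/|u|^2)$ of our vectors. Summing over $u$ gives $O(K^4/E)$ vectors,
as required.

In general, let $\xi'=(\xi_0,\dots,\xi_3)$ and $q_1=\gcd(q,\xi_0,\dots,\xi_3)$. If
$p\mid q/q_1$, then $\xi'$ determines $\xi$ modulo $p$. If $p\mid q_1$, then $p$
divides $\xi_0,\dots,\xi_{n-1}$. Since $q\ge K$, there are $O(q_1)$ vectors $\xi$
with given $\xi'$ and $q$. We distinguish two cases.
\begin{enumerate}
\item $\xi'$ is not geometric. Let $k$ be its content, so that $q_1\mid k$. We
apply the first part to $(\xi'/k,q/q_1)$, with the parameters $K/k$ and $E/k$. The
number of pairs is
\[
 \ll\sum_{k\le K}\sigma_1(k)\frac{(K/k)^{4+\eps}}{E/k}\ll\frac{K^{4+\eps}}E.
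\]
\item $\xi'$ is geometric. Let $i\ge4$ be minimal such that $(\xi_0,\dots,\xi_i)$
is not geometric; this vector leaves $O(K^\eps)$ choices for $q$. The vector
$(\xi_0,\dots,\xi_{i-1})$ is geometric and nonzero, and can be chosen in $O(K)$
ways. Let $k$ be its content. If $i=n$, there are $O(K)$ ways to complete it. If
$i<n$, then $q_1\le\gcd(k,\xi_i)$, and
$\sum_{|\xi_i|\le K}\gcd(k,\xi_i)\ll K\tau(k)$. In all we get
$\ll K^{2+\eps}\ll K^{4+\eps}/E$ pairs.\qedhere
\end{enumerate}
\end{proof}

For $D,E\ge1$, let $\Sigma(D,E)$ be the sum of $|F(\theta)\cD(\theta)|$ over the
$\theta\in\cF_0$ with $D\le d<2D$ and $E\le e<2E$. Let $\Sigma'(D,E)$ be the part
of this sum in which $\theta$ is not geometric.

\begin{lemma}\label{lem:small}
We have $\Sigma'(D,E)\ll B^{(n+1)/2+\eps}$ if $n\ge5$ and $DE\ll B$, and
$\Sigma'(D,E)\ll B^{(n+7)/4+\eps}$ if $n\le4$ and $DE\ll B^{3/4}$.
\end{lemma}
\begin{proof}
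Put $Z=\max(1,DE^2/B)$, so that $Z\ll E$. No $\xi_i$ is zero, and
so~\eqref{eq:kernel} gives $\cD(\theta_i)\ll DE^2/\max(Z,|\xi_i|)$.

For some $i$ the minor $\xi_i^2-\xi_{i-1}\xi_{i+1}$ is nonzero. Fix the triple
$(\xi_{i-1},\xi_i,\xi_{i+1})$, and let $k$ be its content. If $F(\theta)\ne0$,
then $e$ divides the minor, which leaves $O(B^\eps)$ values of $e$. Let $p\mid e$.
If $p\nmid k$, the triple determines $\xi$ modulo $p$. If $p\mid k$, then $\xi$ is
a multiple of $v_0$ or $v_\infty$ modulo $p$. So $\xi$ lies in one of
$O(kB^\eps)$ classes modulo $e$.

Within a class, the sum of $1/\max(Z,|\xi_l|)$ over any one of the other $n-2$
coordinates is $\ll 1/Z+B^\eps/E\ll B^\eps/Z$. The sum of
$k/|\xi_{i-1}\xi_i\xi_{i+1}|$ over all triples is $O(B^\eps)$.
Using~\eqref{eq:Fbound} and summing over $d$, we obtain
\[
 \Sigma'(D,E)\ll B^\eps D^{1-n}E^{-n-1}(DE^2)^{n+1}Z^{2-n}
 =B^\eps D^2E^{n+1}Z^{2-n}.
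\]
For $n\ge5$ we conclude with $Z^{n-2}\ge Z^{(n+1)/2}\ge(DE^2/B)^{(n+1)/2}$. For
$n\le4$ we use $Z\ge DE^2/B$, which gives
$\Sigma'(D,E)\ll B^{n-2+\eps}(DE)^{5-n}$.
\end{proof}

In degrees $3$ and $4$ we must go to larger levels, and for this we exploit the
condition $p^2\mid\xi\cdot w_t$ in Lemma~\ref{lem:local}.

\begin{definition}
Let $e$ be squarefree and $t=(t_p)\in\prod_{p\mid e}T_p$. Let $\Lambda_{e,t}$ be
the lattice of all $\xi\in\vZ^{n+1}$ such that, for every $p\mid e$, the vector
$\xi$ is a multiple of $v_{t_p}$ modulo $p$ and $p^2\mid\xi\cdot w_{t_p}$. Let
$W(E,Z)$ be the number of triples $(e,t,\xi)$ with $E\le e<2E$,
$\xi\in\Lambda_{e,t}$ and $|\xi|\le Z$.
\end{definition}

\begin{lemma}\label{lem:lattices}
Let $n\le4$. If $0<Z\le E$, then $W(E,Z)\ll E^\eps(E^2+Z^2E^{1/2})$. If $Z\ge E$,
then $W(E,Z)\ll(Z/E)^{n+1}W(E,E^2/Z)$.
\end{lemma}
\begin{proof}
In the coordinates~\eqref{eq:eta}, the conditions at $p$ are
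$p\mid\eta_1,\dots,\eta_{n-1}$ and $p^2\mid\eta_n$. Thus
$\det\Lambda_{e,t}=e^{n+1}$. Consider the nondegenerate pairing
\[
 \langle\xi,\xi'\rangle=\sum_{i=0}^n(-1)^i\binom ni\xi_i\xi'_{n-i}.
\]
This is the value of $\xi\otimes\xi'$ on $(y-x)^n=((y-t)-(x-t))^n$, so up to sign
it has the same expression in $\eta$ and $\eta'$. Hence it is divisible by $e^2$
on $\Lambda_{e,t}$. Two subspaces of dimensions $i$ and $n+2-i$ cannot be
orthogonal, so the successive minima satisfy $\lambda_i\lambda_{n+2-i}\gg e^2$. By
(L1) it follows that
\[
 \lambda_i\lambda_{n+2-i}\asymp E^2,\qquad
 \prod_i\Big(1+\frac Z{\lambda_i}\Big)\asymp
 \Big(\frac ZE\Big)^{n+1}\prod_i\Big(1+\frac{E^2}{Z\lambda_i}\Big),
\]
and this proves the second claim.

Now let $Z\le E$. We have $1\le\lambda_1\ll E$, and $\lambda_3\gg E$ because
$n\le4$. Any two vectors of $\Lambda_{e,t}$ are dependent modulo each $p\mid e$,
so $\lambda_1\lambda_2\gg E$. There are $O(E^2)$ pairs $(e,t)$, and (L1) gives
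\begin{equation}\label{eq:W}
 W(E,Z)\ll E^2+Z\sum_{e,t}\frac1{\lambda_1}
 +Z^2\sum_{e,t}\frac1{\max(\lambda_1^2,E)}.
\end{equation}

Let $A(K)$ be the number of pairs $(e,t)$ with $\lambda_1\le K$, and suppose that
$1\le K\le E$. Given $e$ and a vector $\xi\ne0$, put $k=\gcd(e,\xi_0,\dots,\xi_n)$.
Then $\xi\in\Lambda_{e,t}$ for at most $\sigma_1(k)$ values of $t$. Each of the
$O(K)$ geometric vectors $\xi\neq0$ of norm at most $K$ thus accounts for
$O(E^{1+\eps})$ pairs. For the other vectors we apply
Lemma~\ref{lem:progressions} to $(\xi/k,e/k)$, and find
$\ll\sum_k\sigma_1(k)k^{-3}K^{4+\eps}/E$ pairs. Together with the trivial bound,
this shows that for all $K\ge1$
\[
 A(K)\ll E^\eps\big(EK+\min(E^2,K^4/E)\big).
\]
In particular $A(K)\ll E^{5/4+\eps}K$ and $A(K)\ll E^{1/2+\eps}\max(K^2,E)$. By
dyadic summation, the two sums in~\eqref{eq:W} are $O(E^{5/4+\eps})$ and
$O(E^{1/2+\eps})$. Finally, $ZE^{5/4}\le E^2+Z^2E^{1/2}$.
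\end{proof}

\begin{lemma}\label{lem:large}
If $n\le4$ and $B^{3/4}\ll DE\ll B^{4/3}$, then
$\Sigma(D,E)\ll B^{(n+7)/4+\eps}+B^{8/3+\eps}$.
\end{lemma}
\begin{proof}
The vectors which are multiples of $v_t$ modulo $p$ form $p$ cosets of
$\Lambda_{p,t}$. The function $\big|[p^2\mid\xi\cdot w_t]-1/p\big|$ is constant on
each coset, and the sum of its $p$ values is less than $2$. So
Lemma~\ref{lem:local} gives
\[
 F(\theta)\ll B^\eps D^{-n}E^{-n-1}\sum_t\omega_{e,t}(\xi),
\]
where $\omega_{e,t}$ is a nonnegative function on $\vZ^{n+1}/\Lambda_{e,t}$ whose
values add up to at most $\tau(e)$.

Put $Z=DE^2/B$. We cover the range of $\xi$ by the cubes
$\prod_i[k_iZ,(k_i+1)Z]$ with integers $k_i\ll B$. On such a cube
$\cD(\theta)\ll B^{n+1}\prod_i(1+|k_i|)^{-1}$. Taking differences, we see that a
coset of $\Lambda_{e,t}$ has no more points in the cube than $\Lambda_{e,t}$ has
points of norm at most $Z$. Summing over the cubes and over $d$, we get
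\[
 \Sigma(D,E)\ll B^{n+1+\eps}D^{1-n}E^{-n-1}W(E,Z).
\]
If $DE\le B$, Lemma~\ref{lem:lattices} bounds this by
\[
 B^{n+1+\eps}(DE)^{1-n}+B^{n-1+\eps}D^{3-n}E^{7/2-n}.
\]
The first term is $O(B^{(n+7)/4+\eps})$. The second is $O(B^{5/2+\eps})$ for $n=3$
and $O(B^{21/8+\eps})$ for $n=4$. If $DE\ge B$, the same lemma gives
\[
 \Sigma(D,E)\ll B^\eps D^2\,W(E,B/D)\ll B^\eps(D^2E^2+B^2E^{1/2})
 \ll B^{8/3+\eps}.\qedhere
\]
\end{proof}

\section{The Secondary Term}
\label{sec:secondary}

In this section we study the geometric frequencies in $\cF_0$. From now on $(r,s)$
runs over coprime integers with $r\ne0$ and $s\ge1$, and $\alpha=l/(de^2)$ over
nonzero rationals in lowest terms with $de$ squarefree. The frequencies in
question are the vectors $\alpha v(r,s)$ which lie in $]-\frac12,\frac12]^{n+1}$.
We have $v(r,s)\cdot w_t=(r-ts)^n$ and $v(r,s)\cdot w_\infty=s^n$. So for every
$\alpha$, Lemma~\ref{lem:local} gives
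\begin{equation}\label{eq:Fgeometric}
 F(\alpha v(r,s))=\prod_{p\mid d}a_p\prod_{p\mid e}b_p\prod_{p\nmid de}(1-\delta_p),
\end{equation}
where
\[
 (a_p,b_p)=\frac{p-1}{p^{n+2}}\cdot
 \begin{cases}
 (1,1)&\text{in the affine case,}\\
 (0,1)&\text{in the shifted case, if } p\nmid s,\\
 (p,0)&\text{in the shifted case, if } p\mid s.
 \end{cases}
\]

\begin{definition}
Let $S(u)=(\sin u)/u$ and $G_{r,s}(u)=\prod_{i=0}^nS(ur^is^{n-i})$. For any real
$X>0$ we put
\[
 M(X)=X^{n+1}\sum_{r,s}\sum_\alpha F(\alpha v(r,s))\,G_{r,s}(\pi X\alpha).
\]
\end{definition}

For $k\le2$ we have $(u\frac d{du})^kS(u)\ll(1+|u|)^{k-1}$, and therefore
\begin{equation}\label{eq:derivatives}
 \Big(u\frac d{du}\Big)^kG_{r,s}(u)\ll
 \big(1+|uv(r,s)|\big)^k\prod_{i=0}^n\big(1+|ur^is^{n-i}|\big)^{-1}.
\end{equation}
The product of any $n$ coordinates of $v(r,s)$ is at least $|rs|^n$ in absolute
value. Hence
\begin{equation}\label{eq:rankin}
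 \big(1+|uv(r,s)|\big)|G_{r,s}(u)|+|uG_{r,s}'(u)|\ll|urs|^{-\gamma}
 \qquad(0\le\gamma\le n).
\end{equation}
By~\eqref{eq:Fbound} we also have
\begin{equation}\label{eq:converges}
 \sum_{r,s}\sum_\alpha|F(\alpha v(r,s))|\,|\alpha rs|^{-\gamma}<\infty
 \qquad(1<\gamma<n/2).
\end{equation}
So the series for $M$ converges absolutely, and
\begin{equation}\label{eq:Mbound}
 M(X)\ll_\gamma X^{n+1-\gamma},\qquad M'(X)\ll_\gamma X^{n-\gamma}
 \qquad(1<\gamma<n/2).
\end{equation}

For the rest of the section let $n\ge4$. We write $\sigma=\re z$ and $w=n+1-2z$,
and consider the Mellin transform
$\widetilde G_{r,s}(z)=\int_0^\infty G_{r,s}(u)u^{z-1}du$. Since
$|G_{r,s}(u)|\le\min\big(1,(u|rs|^{n/2})^{-n-1}\big)$, we have
\begin{equation}\label{eq:mellinbound}
 |\widetilde G_{r,s}(z)|\le\Big(\frac1\sigma+\frac1{n+1-\sigma}\Big)|rs|^{-n\sigma/2}
 \qquad(0<\sigma<n+1).
\end{equation}
For $1<\sigma<n/2$, it follows from~\eqref{eq:Fgeometric} that
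\begin{gather*}
 \sum_{\alpha>0}F(\alpha v(r,s))\alpha^{-z}=\frac{\zeta(w)}{\zeta(2w)}P_s(z),\\
 P_s(z)=\prod_p\frac1{1+p^{-w}}
 \Big(\frac{1-\delta_p}{1-p^{-z}}+a_pp^z+b_pp^{2z}\Big).
\end{gather*}
In any closed substrip of $1<\sigma<(n+1)/2$ the factors of $P_s$ are bounded, and
for $p\nmid s$ they are $1+O(p^{-\sigma}+p^{-1-\re w}+p^{-2})$. So $P_s(z)$ is
holomorphic and $O(s^\eps)$ there. We may thus define a holomorphic function in
the strip, and a constant, by
\begin{equation}\label{eq:kappa}
 H(z)=\pi^{-z}\sum_{r,s}P_s(z)\widetilde G_{r,s}(z),\qquad
 \kappa=\frac{H(n/2)}{\zeta(2)}.
\end{equation}
Let $\Theta\le1$ be the supremum of the real parts of the zeros of $\zeta$.

\begin{lemma}\label{lem:mellin}
We have $M(X)=\kappa X^{n/2+1}+O(X^{(n+1)/2+\Theta/4+\eps})$ for $X\ge1$, and
$\kappa>0$.
\end{lemma}
\begin{proof}
In absolute value, the largest coordinate of $v(r,s)$ is at most $|rs|$ times the
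second largest, and the product of the other $n-1$ is at least $|rs|^{n-1}$. So
the right side of~\eqref{eq:derivatives} is at most $|rs|\min(1,|urs|^{1-n})$. Two
integrations by parts give
\[
 \widetilde G_{r,s}(z)\ll|z|^{-2}|rs|^{1-\sigma}\qquad(1\le\sigma\le(n+1)/2).
\]
By Mellin inversion,
\[
 M(X)=2X^{n+1}\sum_{r,s}\frac1{2\pi i}\int_{\sigma=3/2}
 \frac{\zeta(w)}{\zeta(2w)}P_s(z)\widetilde G_{r,s}(z)(\pi X)^{-z}dz .
\]
We move each line of integration to $\sigma=(n+1)/2-\Theta/4-\eps$. On the way
$\re2w\ge\Theta+4\eps$, so the convexity bound for $\zeta$ and Littlewood's bound
for $1/\zeta$ (see~\cite[\S5.1, \S14.2]{Tit}) give
$\zeta(w)/\zeta(2w)\ll|w|^{1/2}$ for $|\im w|\ge1$. The only pole is at $z=n/2$,
where $\zeta(w)$ has residue $-1/2$ as a function of $z$. It contributes
$\kappa X^{n/2+1}$. On the new line $\sigma>2$, so the sum over $r,s$ converges
absolutely and gives the error term.

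Comparing Euler factors shows that $0<P_s(n/2)\le P_1(n/2)$, and we have
$G_{-r,s}=G_{r,s}$. For the positivity of $\kappa$ it is therefore enough that
$\widetilde G_{1,1}(n/2)$ exceed the sum of $|\widetilde G_{r,s}(n/2)|$ over
$r,s\ge1$ with $rs>1$. By~\eqref{eq:mellinbound} this sum is at most
$\frac4n(\zeta(n^2/4)^2-1)$. On the other hand $S\ge5/6$ on $[0,1]$, $S\ge0$ on
$[1,\pi]$, and $|S(u)|\le1/u$. So
$\widetilde G_{1,1}(n/2)\ge\frac2n\big((5/6)^{n+1}-\pi^{-n/2-1}\big)$, and we need
\[
 (5/6)^{n+1}>\pi^{-n/2-1}+2\big(\zeta(n^2/4)^2-1\big).
\]
For $n=4$ the left side exceeds $0.40$ and the right side is below $0.38$.
Increasing $n$ by one multiplies the left side by $5/6$ and the right side by less
than $3/5$.
\end{proof}

The next lemma shows that the zeros of $\zeta$ do affect $M(X)$.

\begin{lemma}\label{lem:omega}
If $n$ is large enough, then $M(2B)-\kappa(2B)^{n/2+1}$ is not $o(B^{n/2+5/8})$.
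\end{lemma}
\begin{proof}
Let $\varrho$ be the zero of $\zeta$ with least positive imaginary part. Then
$\re\varrho=1/2$ and $\zeta(\varrho/2)\ne0$. Put $z_0=(n+1)/2-\varrho/4$, which
corresponds to $w=\varrho/2$. As $n\to\infty$ we have
\[
 P_1(z_0)\longrightarrow\prod_p\frac{1+(1-1/p)p^{-\varrho/2}}{1+p^{-\varrho/2}}\ne0,
\]
and $P_s(z_0)\ll s$ uniformly in $n$. By~\eqref{eq:mellinbound}, the terms of
$\pi^{z_0}H(z_0)$ with $|rs|>1$ add up to $O(2^{-n^2/4})$, again uniformly. The
function $|u^{-1/2}\sin u|$ has a unique global maximum, which is nondegenerate
and larger than $1/2$. By Laplace's method,
\[
 |\widetilde G_{1,1}(z_0)|=\Big|\int_0^\infty(u^{-1/2}\sin u)^{n+1}
 u^{-\varrho/4}\frac{du}u\Big|\ge2^{-n}
\]
for large $n$. Hence $H(z_0)\ne0$ for large $n$.

For $1<\sigma<n/2$ we have
$\int_0^\infty M(X)X^{z-n-2}dX=2H(z)\zeta(w)/\zeta(2w)$, and by~\eqref{eq:Mbound}
the integral over $]0,1]$ is holomorphic for $\sigma>1$. It follows that
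\[
 \int_1^\infty\big(M(X)-\kappa X^{n/2+1}\big)X^{z-n-2}dX
\]
continues meromorphically to $\sigma<(n+1)/2$, with a pole at $z_0$. Suppose that
the bracket is $o(X^{n/2+5/8})$ for even integers $X$. The bound for $M'$
in~\eqref{eq:Mbound} extends this to real $X$. Then the integral converges for
$\sigma<\re z_0$ and is $o(1/\delta)$ at $z_0-\delta$ as $\delta\to0^+$, which is a
contradiction.
\end{proof}

\section{Shifted and Affine Eisenstein Polynomials}
\label{sec:main}

We can now answer Questions~\ref{qu:error} and~\ref{qu:expansion} in degree at
least three.

\begin{theorem}\label{thm:main}
Let $n\ge3$. In both the shifted and the affine case,
\[
 N(B)=\rho(2B)^{n+1}+O(B^n),
\]
and $\big(N(B)-\rho(2B)^{n+1}\big)/B^n$ has a negative lower limit and a positive
upper limit. More precisely, the following hold.
\begin{enumerate}
\item If $n=3$, then $N(B)=\rho(2B)^4+\Phi_3(B)(2B)^3+O(B^{8/3+\eps})$.
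\item If $n\ge4$, then with $\kappa>0$ as in~\eqref{eq:kappa},
\[
 N(B)=\rho(2B)^{n+1}+\sum_{j=3}^n\Phi_j(B)(2B)^j-\kappa(2B)^{n/2+1}+R(B),
\]
where $R(B)\ll B^{n/2+3/4+\eps}$.
\item If $n\ge5$, then $R(B)\ll B^{(n+1)/2+\Theta/4+\eps}$, which is
$B^{n/2+5/8+\eps}$ under the Riemann hypothesis. For all sufficiently large $n$,
and without any hypothesis, $R(B)$ is not $o(B^{n/2+5/8})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $Y=n!\,B^{4/3}$ and $Q=B^{3/4}$ if $n\le4$, and $Y=Q=n!\,B$ if $n\ge5$.
For squarefree $q$ let $g_q=\prod_{p\mid q}g_p$. By inclusion and exclusion,
\[
 X^{n+1}-N(B)=\sum_q\mu(q)\sum_{f\in[-B,B[^{n+1}}g_q(f).
\]

Let us first remove the terms with $q>Y$. To $f=\sum h_ix^i$ we attach the vector
$\xi$ with $\xi_i=i!\,(n-i)!\,h_{n-i}$, so that $|\xi|\le n!\,B$. If $f\in\cE_p$,
then $f$ is a multiple of some $w_t$ modulo $p$, and so $\xi$ is geometric modulo
$p$. It is not geometric over $\vQ$, since $f$ is not a constant or a multiple of
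an $n$-th power of a linear polynomial. By Lemma~\ref{lem:progressions}, these
terms contribute $O(B^{4+\eps}/Y)$.

We expand the other terms in characters. By the Chinese remainder theorem,
\begin{equation}\label{eq:expansion}
 X^{n+1}-N(B)=\sum_\theta F_Y(\theta)\cD(\theta)+O(B^{4+\eps}/Y),
\end{equation}
where, for a frequency $\theta$ of level $q$,
\[
 F_Y(\theta)=\prod_{p\mid q}\big(-\hat g_p(\theta^{(p)})\big)
 \sum_{\substack{k\le Y/q\\ \gcd(k,q)=1}}\mu(k)\prod_{p\mid k}\delta_p .
\]
This vanishes for $q>Y$. As $\delta_p\le p^{1-n}$ and $\rho<1$, we have
\begin{equation}\label{eq:truncation}
 F_Y(\theta)-F(\theta)\ll|F(\theta)|\min(1,q/Y)^{n-2}.
\end{equation}
We split the sum in~\eqref{eq:expansion} into three parts.
\begin{enumerate}
\item[(a)] \emph{Frequencies with a zero coordinate.} The term $\theta=0$ is
$(1-\rho)X^{n+1}+O(B^4/Y)$. By Lemma~\ref{lem:zeros} and~\eqref{eq:truncation},
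$\cF_j$ contributes $-\Phi_j(B)X^j+O(X^jY^{2-j+\eps})$ for $3\le j\le n$, and
$O(X^jY^{2-j+\eps})$ for $j=1,2$. These errors are $O(Y^{2+\eps})$.

\item[(b)] \emph{Geometric frequencies in $\cF_0$ of level at most $Q$.} For such
a frequency $\theta=\alpha v(r,s)$, formula~\eqref{eq:kernel} gives
\[
 \cD(\theta)=X^{n+1}G_{r,s}(\pi X\alpha)\big(1+O(|\theta|)\big).
\]
We drop the last factor, and we add the terms with $\alpha v(r,s)$ outside
$]-\frac12,\frac12]^{n+1}$. By~\eqref{eq:rankin} and~\eqref{eq:converges} with
$\gamma=n/2-\eps$, both steps cost
\[
 \ll X^{n+1}\sum_{r,s}\sum_\alpha|F(\alpha v(r,s))|\,|\alpha v(r,s)|\,
 |G_{r,s}(\pi X\alpha)|\ll X^{n/2+\eps}.
\]
By~\eqref{eq:Fbound} and~\eqref{eq:rankin} with $\gamma=1+\eps$, the absolute
values of the terms of level $q$ in $M(X)$ add up to $O(X^nq^{1-n+\eps})$. So
replacing $F_Y$ by $F$ and adding the levels $q>Q$ costs
\[
 \ll X^n\sum_qq^{1-n+\eps}\min(1,q/Q)^{n-2}\ll X^nQ^{2-n+\eps}\ll B^{5/2+\eps}.
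\]
This part is therefore $M(X)+O(B^{n/2+\eps}+B^{5/2+\eps})$.

\item[(c)] \emph{The rest of $\cF_0$.} We divide $d$ and $e$ into dyadic ranges,
and use Lemma~\ref{lem:small} for $q\le Q$ and Lemma~\ref{lem:large} for
$Q<q\le Y$. The second range is empty for $n\ge5$.
\end{enumerate}
Altogether we obtain
\[
 N(B)=\rho X^{n+1}+\sum_{j=3}^n\Phi_j(B)X^j-M(X)+O(B^{\beta+\eps}),\qquad
 \beta=\begin{cases}8/3&\text{if }n=3,\\ 11/4&\text{if }n=4,\\
 (n+1)/2&\text{if }n\ge5.\end{cases}
\]
For $n=3$ we have $M(X)\ll X^{5/2+\eps}$ by~\eqref{eq:Mbound}, which gives
claim~1. Claims~2 and~3 follow from Lemmata~\ref{lem:mellin} and~\ref{lem:omega}.
In every degree we get $N(B)-\rho X^{n+1}=(\Phi_n(B)+o(1))X^n$, and
Lemma~\ref{lem:oscillation} completes the proof.
\end{proof}

\begin{remark}
We expect a term of order $B^{n/2+1}$ for $n=3$ as well, but we have not proved
this: it would be smaller than our error $O(B^{8/3+\eps})$, which comes from
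balancing $Y^2$ against $B^4/Y$.
\end{remark}

\section{Quadratic Polynomials}
\label{sec:quadratic}

Let now $n=2$, so that $\rho=1$. Here we count the complement of $\cE$ directly.
Write $f=ax^2+bx+c$ and $\Delta=b^2-4ac$; then also $\Delta=c_1^2-4c_0c_2$ for
every $t$. We shall use the following observations.
\begin{itemize}
\item If $f\in\cE_p$ with $p$ odd, then $p$ divides $\Delta$ exactly once.
\item If $f\in\cE_2$, then $16\nmid\Delta$.
\item If an odd prime $p\nmid a$ divides $\Delta$ exactly once, then $f\in E_{p,t}$
for $t\equiv-b/(2a)\bmod p$.
\end{itemize}
An irreducible $f$ has $\Delta=km^2$ with $m\ge1$ and $k\ne1$ squarefree. Let
$I_k(B)$ be the number of $f\in[-B,B[^3$ of this form which do not lie in $\cE$.

\begin{lemma}\label{lem:uniform}
Uniformly in $k$ and $B$, we have $I_k(B)\ll B^2|k|^{-3/2+\eps}$.
\end{lemma}
\begin{proof}
By the third observation, each odd prime factor of $k$ divides $m$ or $a$, and in
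the latter case it divides $b$ too. So we can write $k=\delta hl$ with
$\delta\in\{\pm1,\pm2\}$ and $h,l$ odd and positive, in such a way that $a=ha'$,
$b=hb'$ and $m=lm'$. Fix one of the $O(|k|^\eps)$ such factorizations. Then
\[
 \Psi(b',m'):=hb'^2-\delta l^3m'^2=4a'c,
\]
with $1\le|a'|\le U$, $|b'|\le U$ and $1\le m'\le V$, where $U=B/h$ and
$V=3B(hl^3)^{-1/2}$. As $UV\ll B^2|k|^{-3/2}$, it suffices to show that there are
$O(|k|^\eps UV)$ triples $(a',b',m')$.

Let $\nu(y)$ be the number of zeros of $\Psi$ on the projective line over
$\vZ/y\vZ$, and let $\chi$ be the character of $\vQ(\sqrt k)$. The function $\nu$
is multiplicative. For $p\nmid2k$ and $j\ge1$ we have
$\nu(p^j)=1+\chi(p)\le(1*\chi)(p^j)$. For $p\mid2k$ we have $\nu(p^j)\le2p$: the
number is at most $1$, $p$ or $4$ according as $p\mid h$, $p\mid l$ or $p=2$.
Moreover $\sum_{y\le T}(1*\chi)(y)\ll T\log2|k|$. This is trivial for $T\le k^2$,
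and otherwise the hyperbola method gives $TL(1,\chi)+O(|k|\sqrt T)$. Hence
$\sum_{y\le T}\nu(y)\ll|k|^\eps T$, and by partial summation
\begin{equation}\label{eq:roots}
 \sum_{y\le T}\nu(y)\log(2T/y)\ll|k|^\eps T.
\end{equation}

Fix $a'$. In the coordinates $x_1=b'/U$ and $x_2=m'/V$, the conditions on size
imply $|x_1|,|x_2|\le1$ and $|x_1^2-9\delta x_2^2|\le4|a'|/U$. This region lies in
an ellipse if $\delta<0$, and between two hyperbolas if $\delta>0$. It follows
that $(b',m')$ lies in one of $O(\log(2U/|a'|))$ parallelograms centred at the
origin, each of area $O(|a'|V)$.

Put $g=\gcd(b',m')\le V$, $u=\gcd(a',g^2)$ and $|a'|=uy$. The primitive vector
$(b',m')/g$ is a zero of $\Psi$ modulo $y$, so it lies in one of $\nu(y)$ lattices
of determinant $y$. By (L2) and~\eqref{eq:roots}, the number of triples is
\begin{align*}
 &\ll\sum_{g\le V}\sum_{u\mid g^2}\sum_{y\le U/u}\nu(y)\log\Big(\frac{2U}{uy}\Big)
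 \Big(1+\frac{uV}{g^2}\Big)\\
 &\ll|k|^\eps U\sum_{g\le V}\sum_{u\mid g^2}\Big(\frac1u+\frac V{g^2}\Big)
 \ll|k|^\eps UV.\qedhere
\end{align*}
\end{proof}

For fixed $k$ we use a theorem of Heath-Brown~\cite[Theorem~6]{HB}. It concerns an
integral quadratic form in four variables whose determinant is not a square, and a
smooth function $\psi$ with compact support not containing the origin. It implies
that the sum of $\psi(\mathbf x/B)$ over the integer zeros $\mathbf x$ of the form
is $(C\sigma_\infty(\psi)+o(1))B^2$. Here $C$ depends only on the form, and
$\sigma_\infty(\psi)$ is the integral of $\psi$ against the Leray measure on the
real cone.

The count of reducible quadratics in the following proof is due to
Dubickas~\cite{Dub14}. We include the short argument because we need its error
term.

\begin{proposition}\label{thm:quadratic}
Let $n=2$. In both the shifted and the affine case, there is a constant $c_\cE>0$
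such that $(c_\cE+o(1))B^2$ irreducible quadratic polynomials in $[-B,B[^3$ lie
outside $\cE$. Moreover,
\[
 N(B)=(2B)^3-\frac{18\sqrt5+12\log\frac{1+\sqrt5}2}{\pi^2}\,B^2\log B+O(B^2).
\]
\end{proposition}
\begin{proof}
Fix $k$. A polynomial with $\Delta=km^2$ can lie in $\cE_p$ only if $p\mid2k$. The
function $\prod_{p\mid2k}(1-g_p)$ is a finite linear combination of indicator
functions of lattices $L$ of finite index in $\vZ^3$. On $L\times\vZ$, the
determinant of the form $b^2-4ac-km^2$ is $k$ times a square, so Heath-Brown's
theorem applies. We approximate the shell $B/2<|f|\le B$ from above and below by
smooth weights, and then sum over dyadic shells. Only $O(B^{1+\eps})$ zeros have
$m=0$, so $I_k(B)/B^2$ tends to a limit. By Lemma~\ref{lem:uniform} and dominated
convergence, $\sum_kI_k(B)/B^2$ tends to a finite limit $c_\cE$.

To see that $c_\cE>0$, take coprime Gaussian integers $\alpha,\beta$ of absolute
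value less than $\sqrt B/2$, with $\im(\alpha\bar\beta)\ne0$. There are $\gg B^2$
such pairs for large $B$. The polynomial
$2(\alpha x+\beta)(\bar\alpha x+\bar\beta)$ lies in the box and comes from at most
eight pairs. Its discriminant is $-16\im(\alpha\bar\beta)^2$, so it is irreducible
and not in $\cE$.

It remains to count reducible polynomials. Consider a primitive linear polynomial
whose coefficients have absolute values $h$ and $hy$, with $0\le y\le1$. If $h>B$,
it has no nonzero multiple in the box. If $h\le B$, counting the cofactors as
lattice points in a polygon of diameter $O(B/h)$ gives $(2B/h)^2J(y)+O(B/h)$
multiples, where
\[
 J(y)=1-\frac{\max(0,y^2+y-1)^2}{4y^3}
\]
is the proportion of $(x_1,x_2)\in[-1,1]^2$ with $|yx_1+y^2x_2|\le1$. By M\"obius
inversion, the sum of $h^{-2}J(y)$ over the linear polynomials with $h\le B$,
taken up to sign, is $\frac{24}{\pi^2}\log B\int_0^1J+O(1)$. Apart from $O(B^2)$
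polynomials with $a\Delta=0$, every reducible polynomial is counted twice. So
there are $\frac{48}{\pi^2}B^2\log B\int_0^1J+O(B^2)$ of them, and
$48\int_0^1J=18\sqrt5+12\log\frac{1+\sqrt5}2$.
\end{proof}

\end{document}
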